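\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}
\title[Elliptic Genera and Liouville's Theorem]{Elliptic Genera,
Chern-Simons Forms and Liouville's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chen and Han that the
transgressed Landweber-Stong and Witten forms are modular. The proof
consists of a count of degrees and one application of Liouville's
theorem. It needs neither the modular transformation laws of the theta
functions nor generators of the modular subgroups. We also treat the
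companion results for flat connections.
\end{abstract}

\maketitle

\section{Introduction}

A connection on a vector bundle and a power series in one variable
together determine a closed differential form, by the Chern-Weil
construction. When the connection is changed, this form changes by the
differential of an explicit form of odd degree. These secondary forms,
which go back to Chern and Simons \cite{CS}, carry information about the
connections that the characteristic classes lose.

The elliptic genera of Ochanine \cite{O}, Landweber-Stong \cite{LS} and
Witten \cite{Wi} come from power series that depend on a point $\tau$ of
the upper half plane. Their characteristic forms are modular in $\tau$
(cf. \cite{L}). The main theorem of Chen and Han \cite[Theorem 4.1]{CH}
says that the secondary forms of the three level 2 series are modular as
well, and describes how they are exchanged by $\tau\mapsto-1/\tau$ and
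$\tau\mapsto\tau+1$. Chen and Han start from the laws of the four theta
functions under these two substitutions. They differentiate the laws,
transform the two factors of each secondary form separately, and then
pass to each of three modular subgroups through its generators. Wang
\cite{Wa} and Han and Yu \cite{HY} prove variants by the same scheme,
and we know of no proof in the literature that departs from it. One
could also write a secondary form as the fibre integral of a
characteristic form on $M\times[0,1]$ and quote the modularity of the
latter. This standard device leaves the modular part of the work in the
quoted result.

In this paper we prove the theorem directly from the definitions. In
Section 2 we regard the secondary form as a function of the power
series, and note that rescaling the variable by $s$ multiplies its
component of degree $4i-1$ by $s^{2i}$. In Section 3 we show, by
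Liouville's theorem, that an arbitrary element of $SL_2(\ZZ)$ only
permutes the three series and rescales their variable. In Section 4 we
combine the two facts into a single formula, of which all the assertions
of the theorem are special cases. The three subgroups appear as the
stabilizers of the three nonzero vectors of $(\ZZ/2)^2$. No Gaussian
factor, square root of $\tau$ or eighth root of unity occurs, and
holomorphy at every cusp comes from the same formula. Section 5, which
is not needed for the main theorem, deals with the results of \cite{CH}
on flat connections.

The idea of Section 3 is classical. That a Jacobi elliptic function is
determined by a lattice and a point of order two is the point of view of
Igusa \cite{I}, and it is well known in the theory of elliptic genera
(cf. \cite{E}, \cite{HBJ}, \cite{Z}). We claim no novelty for Lemma 3.1,
and we include its proof. Our contribution is the observation that this
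fact and a count of degrees give the whole theorem. Statements in
\cite{CH} are numbered as in the arXiv version.

\section{The transgressed form of a power series}

Let $E$ be a vector bundle over a smooth manifold $M$, and let
$\nabla_0,\nabla_1$ be any two connections on $E$. Put
$A=\nabla_1-\nabla_0$, and let $R_t$ be the curvature of
$\nabla_t=\nabla_0+tA$. Thus $A$ is a 1-form and $R_t$ is a 2-form, both
with values in $\mathrm{End}(E)$. We write $\eta^{(n)}$ for the part of
degree $n$ of a form $\eta$.

For a complex power series $f(z)$ with $f(0)=1$, set
$\det^{1/2}f(R_t)=\exp\left(\frac12\tr[\log f(R_t)]\right)$ and
\begin{equation}\label{cs}
\CS(f)=\frac12\int_0^1{\det}^{1/2}f(R_t)\;
\tr\left[A\,\frac{f'}{f}(R_t)\right]dt .
\end{equation}
All the series in $R_t$ terminate. This is the usual Chern-Simons
transgression of $\det^{1/2}f(R)$, but we use only the formula
\eqref{cs} itself.

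\begin{lemma}\label{scale}
For each $i\geq1$, the form $\CS(f)^{(4i-1)}$ is a finite linear
combination of forms independent of $f$, whose coefficients are
polynomials in the coefficients of $f$. For $s\in\CC$,
\begin{equation}\label{hom}
\CS\big(f(sz)\big)^{(4i-1)}=s^{2i}\,\CS(f)^{(4i-1)} .
\end{equation}
\end{lemma}

\begin{proof}
The integrand is a combination of the monomials
$\tr[R_t^{n_1}]\cdots\tr[R_t^{n_r}]\,\tr[AR_t^{m}]$, with coefficients
polynomial in those of $f$. Replacing $f(z)$ by $f(sz)$ has the same
effect as replacing $A,R_t$ by $sA,sR_t$. A monomial of degree $4i-1$
contains $A$ once and $R_t$ exactly $2i-1$ times.
\end{proof}

\section{The Landweber-Stong series and the Witten series}

For $\tau$ in the upper half plane $\HH$ and $z\in\CC$, write
$q^{1/2}=e^{\pi\sqrt{-1}\tau}$, $u=e^{2\pi\sqrt{-1}z}$ and
$$P(u)=\prod_{n\geq1}(1-q^{n-1}u)(1-q^{n}u^{-1}).$$
Up to nonzero factors independent of $z$, the products that define the
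Jacobi theta functions in \cite[Section 3]{CH} are
\begin{equation}\label{theta}
\begin{aligned}
\theta(z,\tau)&=e^{-\pi\sqrt{-1}z}P(u), &\qquad
\theta_1(z,\tau)&=e^{-\pi\sqrt{-1}z}P(-u),\\
\theta_2(z,\tau)&=P(q^{1/2}u), &
\theta_3(z,\tau)&=P(-q^{1/2}u).
\end{aligned}
\end{equation}
Such factors cancel in everything below, so we take \eqref{theta} as the
definition. With a prime denoting $\partial/\partial z$, put
\begin{equation}\label{F}
F_j(z,\tau)=z\,\frac{\theta'(0,\tau)}{\theta(z,\tau)}\,
\frac{\theta_j(z,\tau)}{\theta_j(0,\tau)},\qquad j=1,2,3 .
\end{equation}
Then $F_j(0,\tau)=1$. Let $\Lambda_\tau=\ZZ\tau+\ZZ$, and introduce the
row vectors and half periods
$$v_1=(0,1),\quad v_2=(1,0),\quad v_3=(1,1),\qquad
\omega_j(\tau)=\tfrac12(m\tau+n)\ \text{ for } v_j=(m,n).$$
We need three facts, which can be read off from \eqref{theta}.

\smallskip
(a) \emph{The zeros of $\theta$ form the set $\Lambda_\tau$, those of
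$\theta_j$ form the set $\omega_j(\tau)+\Lambda_\tau$, and all are
simple.} Indeed the zeros of $P$ are simple and lie at the integer
powers of $q$.

(b) \emph{A translation by an element of $\Lambda_\tau$ changes
$\theta_j/\theta$ at most by a sign.} Indeed $z\mapsto z+1$ multiplies
each of the four functions by $\pm1$. Shifting the index in the product
gives $P(qu)=-u^{-1}P(u)$, so $z\mapsto z+\tau$ multiplies each of them
by $\pm q^{-1/2}u^{-1}$.

(c) \emph{The Taylor coefficients of $F_j$ at $z=0$ are holomorphic
functions of $q^{1/2}$ on the unit disc.} Indeed $\theta/z$ and
$\theta_j$ are holomorphic in $(z,q^{1/2})$ for $|q^{1/2}|<1$, and do
not vanish at $z=0$.
\smallskip

A matrix $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)
\in SL_2(\ZZ)$ acts on $\HH$ by $\gamma\tau=(a\tau+b)/(c\tau+d)$. By
right multiplication it also permutes $v_1,v_2,v_3$ modulo 2.

\begin{lemma}\label{liou}
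If $\gamma\in SL_2(\ZZ)$ and $v_j\gamma\equiv v_l \pmod 2$, then
\begin{equation}\label{law}
F_j(z,\gamma\tau)=F_l\big((c\tau+d)z,\tau\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\mu=c\tau+d$. We have $\mu\,(m\,\gamma\tau+n)=m'\tau+n'$ with
$(m',n')=(m,n)\gamma$. Hence
\begin{equation}\label{lat}
\mu\Lambda_{\gamma\tau}=\Lambda_\tau,\qquad
\mu\,\omega_j(\gamma\tau)\equiv\omega_l(\tau)\pmod{\Lambda_\tau}.
\end{equation}
By (a) and \eqref{lat}, the two sides of \eqref{law} have the same zeros
and poles, so their quotient $Q(z)$ is entire. The factors $z$ from
\eqref{F} cancel in $Q$, so by (b) and \eqref{lat} the function $|Q|$ is
periodic under $\Lambda_{\gamma\tau}$. Thus $Q$ is bounded, and
Liouville's theorem gives $Q=Q(0)=1$.
\end{proof}

\section{Modularity of the transgressed forms}

For a connection $\nabla$ with curvature $R$, the Landweber-Stong form
and the two Witten forms that are transgressed in \cite[Section 4]{CH}
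are
$$\Phi_L={\det}^{1/2}F_1\Big(\frac{R}{2\pi^2},\tau\Big),\quad
\Phi_W={\det}^{1/2}F_2\Big(\frac{R}{4\pi^2},\tau\Big),\quad
\Phi_W'={\det}^{1/2}F_3\Big(\frac{R}{4\pi^2},\tau\Big).$$

\begin{definition}
Their transgressed forms, for the pair $\nabla_0,\nabla_1$, are
\begin{equation}\label{def}
\begin{aligned}
\CS\Phi_L(\tau)&=\CS\big(F_1(z/2\pi^2,\tau)\big),\\
\CS\Phi_W(\tau)&=\CS\big(F_2(z/4\pi^2,\tau)\big),\\
\CS\Phi_W'(\tau)&=\CS\big(F_3(z/4\pi^2,\tau)\big).
\end{aligned}
\end{equation}
\end{definition}

Since $F_j'/F_j=1/z-\theta'/\theta+\theta_j'/\theta_j$, writing out
\eqref{def} by means of \eqref{cs} gives exactly the defining formulas
(4.2)--(4.4) of \cite{CH}.

The subgroups $\Gamma_0(2)$, $\Gamma^0(2)$ and $\Gamma_\theta$ of
$SL_2(\ZZ)$ are defined respectively by
$$c\equiv0,\qquad b\equiv0,\qquad
\gamma\equiv\begin{pmatrix}1&0\\0&1\end{pmatrix}\text{ or }
\begin{pmatrix}0&1\\1&0\end{pmatrix}\pmod 2 .$$
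They are the stabilizers of $v_1$, $v_2$ and $v_3$ modulo 2. For the
first two, note that $v_1\gamma=(c,d)$ and $v_2\gamma=(a,b)$. For the
third, note that $\gamma$ fixes $v_3$ exactly when it fixes or exchanges
$v_1$ and $v_2$.

\begin{definition}
Let $\Gamma$ be one of these groups or $SL_2(\ZZ)$. A map $\varphi$ from
$\HH$ to a finite dimensional space of differential forms is a
{\bf modular form} of weight $w$ over $\Gamma$ if
$(c\tau+d)^{-w}\varphi(\gamma\tau)$ is a holomorphic function of
$q^{1/2}$ on the unit disc for every $\gamma\in SL_2(\ZZ)$, and equals
$\varphi(\tau)$ for every $\gamma\in\Gamma$.
\end{definition}

This is more than is asked in \cite{CH}, where a character is allowed
and only the cusp $\infty$ is considered. The theorem of Chen and Han is
the case $E=TM$, $\dim M=4k-1$, $1\leq i\leq k$ of the following.

\begin{theorem}\label{main}
For any two connections on $E$ and any integer $i\geq1$:

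\noindent 1) the forms $\CS\Phi_L(\tau)^{(4i-1)}$,
$\CS\Phi_W(\tau)^{(4i-1)}$ and $\CS\Phi_W'(\tau)^{(4i-1)}$ are modular
of weight $2i$ over $\Gamma_0(2)$, $\Gamma^0(2)$ and $\Gamma_\theta$
respectively;

\noindent 2) they are related by
$$\CS\Phi_L(-1/\tau)^{(4i-1)}=(2\tau)^{2i}\,\CS\Phi_W(\tau)^{(4i-1)},
\qquad \CS\Phi_W(\tau+1)=\CS\Phi_W'(\tau).$$
\end{theorem}

\begin{proof}
Let $C_j(\tau)=\CS\big(F_j(z,\tau)\big)^{(4i-1)}$. By \eqref{hom}, the
three forms in 1) are
$$(2\pi^2)^{-2i}C_1,\qquad(4\pi^2)^{-2i}C_2,\qquad(4\pi^2)^{-2i}C_3 .$$
By (c) and Lemma \ref{scale}, each $C_j$ takes values in a finite
dimensional space and is holomorphic in $q^{1/2}$ on the unit disc.
Inserting \eqref{law} into \eqref{hom}, we get
\begin{equation}\label{master}
C_j(\gamma\tau)=(c\tau+d)^{2i}\,C_l(\tau)\qquad
\text{whenever } v_j\gamma\equiv v_l\pmod 2 .
\end{equation}
Since $l=j$ on the stabilizer of $v_j$, this proves 1).

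The matrix $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$
sends $v_1$ to $v_2$. So $C_1(-1/\tau)=\tau^{2i}C_2(\tau)$, which is the
first relation in 2). The matrix
$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ sends $v_2$
to $v_3$. So $F_2(z,\tau+1)=F_3(z,\tau)$ by \eqref{law}, which gives the
second.
\end{proof}

As an example, take $i=1$. The series $F_1$ is even, and expanding
\eqref{theta} shows that its $z^2$ coefficient is
$-\frac43\pi^2\delta(\tau)$, where
$$\delta(\tau)=\frac14+3\sum_{n\geq1}
\left(\frac{q^n}{(1+q^n)^2}+\frac{q^n}{(1-q^n)^2}\right)
=\frac14+6q+6q^2+\cdots .$$
Therefore
$$\CS\Phi_L(\tau)^{(3)}=-\frac{\delta(\tau)}{3\pi^2}
\int_0^1\tr[AR_t]\,dt ,$$
in agreement with the three dimensional computation in
\cite[Section 4]{CH}.

\section{Some remarks on flat connections}

Chen and Han also transgress single theta functions when both
connections are flat. Put
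$$G_0(z,\tau)=\frac{z\,\theta'(0,\tau)}{\theta(z,\tau)},\qquad
G_j(z,\tau)=\frac{\theta_j(z,\tau)}{\theta_j(0,\tau)}\quad(j=1,2,3),$$
and $D_j(\tau)=\CS\big(G_j(z/4\pi^2,\tau)\big)$ for $0\leq j\leq3$. In
the notation of \cite{CH}, $D_0$ is $\CS\Psi_W$. For flat connections,
$D_2$ and $D_3$ are the Chern-Simons forms of the loop space bundles
$\mathcal V$ and $\mathcal V'$. The next statement contains
\cite[Theorems 4.2 and 5.1]{CH}; for $D_1$, compare
\cite[Section 2.2]{HY}.

\begin{theorem}
Suppose that $\nabla_0$ and $\nabla_1$ are flat, and let $i\geq2$. Then:

\noindent 1) for $j=0,1,2,3$, the form $D_j(\tau)^{(4i-1)}$ is modular
of weight $2i$ over $SL_2(\ZZ)$, $\Gamma_0(2)$, $\Gamma^0(2)$ and
$\Gamma_\theta$ respectively;

\noindent 2) $D_2(\tau+1)=D_3(\tau)$.
\end{theorem}

\begin{proof}
The first step is as in \cite{CH}. The curvature $R_t$ is a quadratic
polynomial in $t$ with leading coefficient $A^2$, and it vanishes at
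$t=0,1$. Hence $R_t=(t^2-t)A^2$. Moving one factor $A$ around the trace
shows that $\tr[A^{2n}]=0$ for $n\geq1$. So $\det^{1/2}f(R_t)=1$ for
every $f$, and $\CS(f)^{(4i-1)}$ is a fixed form times the coefficient
of $z^{2i}$ in $\log f$. It is therefore enough to prove 1) for the
coefficient $b_j(\tau)$ of $z^{2i}$ in $\log G_j(z,\tau)$. This is
holomorphic in $q^{1/2}$ on the unit disc, for the reason given in (c).

Set $\theta_0=\theta$ and $v_0=(0,0)$. Let $v_j\gamma\equiv v_l\pmod2$
and $\mu=c\tau+d$. By (a) and \eqref{lat}, the function
$Q(z)=\theta_j(z,\gamma\tau)/\theta_l(\mu z,\tau)$ is entire and has no
zeros. By the multipliers found in (b), a translation by an element of
$\Lambda_{\gamma\tau}$ multiplies $Q$ by the exponential of an affine
function of $z$. Thus $(\log Q)''$ is entire and doubly periodic, hence
constant, and $\log Q$ is a polynomial of degree at most 2. Now
$G_j(z,\gamma\tau)/G_l(\mu z,\tau)$ is a constant multiple of
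$Q^{\pm1}$, and $2i>2$. It follows that
$b_j(\gamma\tau)=\mu^{2i}b_l(\tau)$, which proves 1).

Finally, $\tau\mapsto\tau+1$ changes the sign of $q^{1/2}$ and so turns
$\theta_2$ into $\theta_3$. This proves 2).
\end{proof}

\begin{remark}
The argument for $\log Q$ is the opening step of a classical proof of
the theta transformation laws. The remaining steps, which determine the
coefficients of this polynomial, are never needed here.
\end{remark}

\end{document}
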